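# A linear-algebra proof of Beauville's ampleness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beauville deduced an ampleness criterion for globally generated rank 2 bundles on complex surfaces from Bogomolov's instability theorem and Kodaira vanishing. We prove it with one dimension count and one wedge product. The same argument works in every rank, in every characteristic, and on singular surfaces. In place of the hypothesis on the Néron–Severi group, it needs only that the curves in $|\det E|$ be irreducible.

## 1. Introduction

Write $N^1(S)$ for the group of divisors on a smooth projective surface $S$ modulo numerical equivalence.

**Theorem 1** (Beauville [B, Proposition 1]). *Let $S$ be a smooth complex projective surface, and let $E$ be a globally generated rank 2 vector bundle on $S$ with $h^0(E)\ge 4$. Assume that $N^1(S)=\mathbb Z\cdot c_1(E)$. Then either $E$ is ample, or $E\cong\mathcal O_S\oplus\det E$.*

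### Previous work

The only earlier proof I know of is Beauville's. It has four stages.

1. If $E$ is not ample, Gieseker's lemma [L2, Proposition 6.1.7] gives a curve $C$ and a surjection $E\to\mathcal O_C$. Let $F$ be its kernel.
2. A separate lemma, proved by general position arguments and applied by means of Kodaira vanishing, gives $c_1^2(E)>c_2(E)$.
3. A Chern class computation shows that $F$ has negative discriminant, so Bogomolov's theorem provides a destabilizing line bundle.
4. Further estimates identify this line bundle with $\det E$, which splits $E$.

### What is new

Our proof, in §2, shares the first stage, which we reprove in the form we need. It replaces the other three stages by choosing a section $s$ that vanishes at a point outside $C$. The splitting is then given by the map $s\wedge-$. No instability theorem, vanishing theorem, Bertini argument or second Chern class is used.

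Beyond definitions, we rely on two textbook facts: a projective morphism with finite fibres is finite, and the pullback of an ample line bundle by a finite morphism is ample.

Beauville remarks that his hypothesis on $N^1(S)$ is "quite restrictive, but it is not clear how it could be weakened". Our proof uses only the following consequence of it:

> **(I)** The zero set of every nonzero section of $\det E$ is irreducible or empty.

With a small change, given in §3, the proof yields a more general statement, which to my knowledge is new.

**Theorem 2.** *Let $S$ be an integral projective surface over an algebraically closed field. Let $E$ be a globally generated vector bundle of rank $r\geq 1$ on $S$ that satisfies* (I) *and has $h^0(E)\ge r+2$. Then $E\cong\mathcal O_S^{\oplus a}\oplus A$, where $0\le a<r$ and $A$ is ample.*

### Related ideas

Looking for sections with $s\wedge t=0$ is a classical device, familiar from the Castelnuovo–de Franchis theorem. Controlling a bundle through the absence of reducible or multiple curves in $|\det E|$ goes back to Lazarsfeld's simplicity lemma [L1, Lemma 1.3].

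Recently Geiger and Kretschmer [GK, Lemma 2.9] considered generically globally generated torsion-free sheaves of rank $r$ on a smooth complex surface, with all curves in $|\det E|$ integral. They showed that if such a sheaf has no trivial summand, then any $r$ linearly independent sections are generically independent. That statement is close to Step 3 below, where we instead write down the splitting directly. We use none of these results.

**Conventions.** Points are closed points, and $E(x)$ is the fibre of $E$ at $x$. Projective spaces and projective bundles parametrize hyperplanes. By definition, $E$ is ample if $\mathcal O_{\mathbb P(E)}(1)$ is ample.

## 2. Proof of Theorem 1

First we check (I). Measure degrees with a fixed ample divisor, and let $D\in|\det E|$ be a curve, of degree $d>0$. Since $D$ generates $N^1(S)$, the degree of each irreducible component of $D$ is a positive multiple of $d$. So $D$ has only one component.

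Now put $V=H^0(S,E)$ and assume that $E$ is not ample.

**Step 1. There are a hyperplane $W\subset V$ and an irreducible curve $C\subset S$ such that $W$ generates $E$ at no point of $C$.**

Since $V$ generates $E$, we have
$$\mathbb P(E)=\{(x,W)\in S\times\mathbb P(V)\ :\ W\to E(x)\text{ is not surjective}\},$$
and $\mathcal O_{\mathbb P(E)}(1)$ is the pullback of $\mathcal O_{\mathbb P(V)}(1)$ by the second projection. As $E$ is not ample, this projection is not finite. Hence one of its fibres contains an irreducible curve $C\times\{W\}$.

**Step 2. There is a nonzero $s\in W$ such that $s\wedge t=0$ for all $t\in W$.**

Pick any point $x\notin C$. Since $\dim W\ge3>\dim E(x)$, some nonzero $s\in W$ vanishes at $x$. For $t\in W$, the section $s\wedge t$ of $\det E$ vanishes along $C$ by Step 1, and it also vanishes at $x$. No proper irreducible closed subset of $S$ contains both $C$ and $x$. So $s\wedge t=0$ by (I).

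**Step 3. The bundle $E$ splits.**

Write $V=W\oplus\langle v\rangle$ and consider
$$\lambda:E\longrightarrow\det E,\qquad e\longmapsto s\wedge e .$$
This map is nonzero because $s\neq0$. Since $V$ generates $E$ and $\lambda$ kills $W$, the image of $\lambda$ is generated by the single nonzero section $\lambda(v)$. As $S$ is integral, this image is isomorphic to $\mathcal O_S$, with $\lambda(v)$ corresponding to $1$. We have thus obtained a map $E\to\mathcal O_S$ sending $v$ to $1$, so
$$E\cong\mathcal O_S\oplus\ker\lambda .$$
Taking determinants gives $\ker\lambda\cong\det E$. $\qquad\blacksquare$

## 3. Proof of Theorem 2

We use induction on $r$. If $E$ is ample there is nothing to prove, so assume it is not.

Step 1 holds in any rank and over any algebraically closed field, and it does not use smoothness. It gives $W$ and $C$. Pick $x\notin C$. Since $\dim W\ge r+1$, some nonzero $s\in W$ vanishes at $x$.

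If $r=1$, then $s$ is a nonzero section of $E=\det E$ vanishing on $C\cup\{x\}$, which contradicts (I). This settles the base case.

Let $r\ge2$, and choose a point $y$ with $s(y)\ne0$. The image of $W$ in $E(y)$ contains $s(y)$ and has dimension at least $r-1$. So there are $t_1,\dots,t_{r-2}\in W$ such that $s,t_1,\dots,t_{r-2}$ are linearly independent at $y$. The map
$$\lambda:E\longrightarrow\det E,\qquad e\longmapsto s\wedge t_1\wedge\dots\wedge t_{r-2}\wedge e$$
is therefore nonzero. For $t\in W$, the section $\lambda(t)$ vanishes along $C$, because $W$ does not generate $E$ there. It also vanishes at $x$, because $s$ does. By (I), $\lambda$ kills $W$.

Exactly as in Step 3, it follows that $E\cong\mathcal O_S\oplus E'$ with $E'=\ker\lambda$. The bundle $E'$ is globally generated of rank $r-1$, and
$$\det E'\cong\det E,\qquad h^0(E')=h^0(E)-1\ge(r-1)+2 .$$
The induction hypothesis applies to $E'$ and completes the proof. $\qquad\blacksquare$

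Under (I), the resulting criterion is necessary as well as sufficient.

**Corollary 3.** *Let $E$ be a globally generated bundle of rank $r\geq 1$ satisfying* (I)*, on an integral projective surface over an algebraically closed field. Then $E$ is ample if and only if $h^0(E)\ge r+2$ and $\mathcal O_S$ is not a direct summand of $E$.*

*Proof.* Sufficiency is Theorem 2. Conversely, let $E$ be ample. Then $\mathbb P(E)\to\mathbb P(H^0(E))$ is finite, so $h^0(E)-1\ge\dim\mathbb P(E)=r+1$, as noted in [B] for $r=2$. A quotient $E\to\mathcal O_S$ would give a copy of $S$ in $\mathbb P(E)$ on which $\mathcal O_{\mathbb P(E)}(1)$ is trivial, contradicting ampleness. $\qquad\blacksquare$
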